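\documentclass[12pt]{amsart}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[A short proof of Oum's bound]
{A short proof of Oum's bound for graphs with no long induced path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $P_t$ for the $t$-vertex path and $\omega(G)$ for the clique number
of a graph $G$. Oum (2026) showed that $\chi(G)\le3(t-3)^{\omega(G)+4}$
whenever $t\ge5$ and $G$ has no induced $P_t$.
We give a short, self-contained proof of the stronger inequality
\[
  \chi(G)\le 24\,(t-3)^{\omega(G)}.
\]
The proof replaces the last two steps of the Gy\'arf\'as path argument by
an argument about separators that contain a four-vertex clique. It leads to
a linear recurrence that is solved in one line.
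\end{abstract}
\maketitle

\section{Introduction}
Graphs in this note are finite and have no loops or parallel edges.
A graph is \emph{$P_t$-free} if none of its induced subgraphs is a path
with $t$ vertices. The \emph{length} of a path is its number of edges.
We use $\chi$ and $\omega$ for the chromatic number and the clique number,
and apply them to a vertex set by way of the subgraph it induces.
In the same way we speak of \emph{connected} sets, which are always
nonempty, and of the \emph{components} of a set.
The neighborhood of a vertex $v$ is denoted by $N(v)$.
We say that $X$ is \emph{complete} to a set $Y$ disjoint from it if each
vertex of $X$ is adjacent to each vertex of $Y$, and \emph{anticomplete}
to $Y$ if no edge joins the two sets.
We fix an integer $t\ge5$ and put $d=t-3$.

The first upper bound on the chromatic number of a $P_t$-free graph in
terms of its clique number $\omega$ was $(t-1)^{\omega-1}$, due to
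Gy\'arf\'as~\cite{Gyarfas}. Gravier, Ho\`ang, and Maffray~\cite{GHM}
reduced it to $(t-2)^{\omega-1}$, and Oum~\cite[Theorem~1]{Oum} obtained
$\kappa_d\,d^{\,\omega-1}$, where
\[
  \kappa_d=2d^5+2d^4-3d^3-d^2+2d+4+\frac{6d^2-6d+4}{(d-1)^3}.
\]

Much more is known when $t$ is fixed and $\omega$ tends to infinity.
Scott, Seymour, and Spirkl~\cite{SSS} gave a quasi-polynomial bound for
$t=5$, and there are now polynomial bounds for $t=5$ by
Nguyen~\cite{Nguyen} and for $t\le7$ by Huang and Zhou~\cite{HZ}.
For every $t$, Zhou, Huang, and Zhou~\cite{ZHZ} proved the bound
$\omega^{c_t\log_2\omega}$. The constant $c_t$ given by their proof exceeds
$10^5$ already for $t=5$ and grows at least doubly exponentially with $t$,
so their bound does not yield Oum's inequality for all $\omega$.

Our purpose is to give a simpler proof of Oum's inequality. The proof also
improves the constant.

\begin{theorem}\label{thm:main}
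  For $t\ge5$ and $d=t-3$, if $G$ is a $P_t$-free graph, then
  \[
    \chi(G)\le 24\,d^{\,\omega(G)}
    \le\kappa_d\,d^{\,\omega(G)-1}\le 3\,d^{\,\omega(G)+4}.
  \]
\end{theorem}

Let $f(k)$ be the largest chromatic number of a $P_t$-free graph with
clique number at most $k$, so that $f(0)=0$ and $f(1)=1$.
We deduce Theorem~\ref{thm:main} from the following recurrence.

\begin{theorem}\label{thm:rec}
  For every $k\ge4$,
  \[
    f(k)\le(d-1)f(k-1)+5f(k-4)+9d^{\,k-1}.
  \]
\end{theorem}

This takes the place of the recurrence in \cite[Theorem~2]{Oum}, which
gives better values for small $k$ and which we neither use nor reprove.

\medskip
\noindent\textbf{Method.}
The Gy\'arf\'as argument grows an induced path and spends $f(k-1)$ colors
at each step on the neighborhood of the current vertex. After $d+1$ steps
no vertex is left.
Oum saves one step and arrives at $df(k-1)$ plus an error term. The errors,
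divided by $d^{\,k}$, must then have a finite sum. To achieve this he uses
clique-reducing sets, a threshold that varies with $k$, a preliminary
bound with a quadratic factor, and a generating function.
We save two steps. This leaves room for an error of order $d^{\,k-1}$, and
none of those tools is needed.

Call a vertex set \emph{shallow} if the induced paths from it into the rest
of the graph are at least one edge shorter than $P_t$-freeness requires.
We delete shallow sets of clique number at most three for as long as there
are any. All the deleted sets together need fewer than $\frac92d^{\,k-1}$
colors. The separators met by the path argument are shallow, so in what
remains each of them contains a four-vertex clique, and the path can be
continued through any vertex of that clique. After two such rounds of
deletion, the vertices that the last two steps would have colored fall into
five sets of clique number at most $k-4$.

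Several ingredients come from earlier work.
Lemma~\ref{lem:path} is the Gy\'arf\'as argument, in the form that gives
the bound of~\cite{GHM}. The estimate for the deleted sets is the plain
covered-set recursion that Oum mentions at the end of
\cite[Section~3]{Oum}, and Step~1 in Section~\ref{sec:rec} is a relative of
the large-small split of \cite{SSS,Oum}.
The other closely related paper is~\cite{ZHZ}. Our $j$-roots of $D$ form the
set called $B_{j+2}(D)$ there, and our deleted sets form a labeling with
their property $(\mathcal P_{t-1})$. Paths are prolonged through a
connected set in their Lemma~2.1, as they are in our Lemma~\ref{lem:sep},
and a set is split along a clique of roots in their Lemma~3.2, as it is in
our Step~2. What we add is the greedy deletion of shallow sets, which lets
us use a clique of roots without their treatment of overlapping sets or
their recursive decomposition, and the observation that four-vertex cliques
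in the last two steps are enough.

\section{A rooted separator lemma}\label{sec:sep}
In Sections~\ref{sec:sep}--\ref{sec:rec}, all sets are sets of vertices of
a $P_t$-free graph $G$. Thus every induced path has length at most $d+1$.

For $u\notin X$, a \emph{path from $u$ into $X$} is an induced path that
starts at $u$ and has all its other vertices in $X$. We need two
definitions.
\begin{itemize}
  \item A vertex $u\notin D$ is a \emph{$j$-root} of a connected set $D$ if
    $u$ has a neighbor in $D$ and every path from $u$ into $D$ has length
    at most $j$.
  \item A nonempty set $Z\subseteq X$ is \emph{shallow in $X$} if every
    path from a vertex of $Z$ into $X\setminus Z$ has length at most $d$.
\end{itemize}
No set has a $0$-root. A $1$-root $u$ of $D$ is adjacent to all of $D$,
since a shortest path in $D\cup\{u\}$ from $u$ to a non-neighbor would have
length at least two.

\begin{lemma}\label{lem:sep}
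  Let $u$ be a $j$-root of a connected set $D$, and let $F$ be a connected
  subset of $D\setminus N(u)$. Then there is a set $Z$, shallow in $D$, all
  of whose vertices are $(j-1)$-roots of $F$.
\end{lemma}
\begin{proof}
  Delete from $D\cup\{u\}$ the set $F$ and all vertices with a neighbor in
  $F$, and let $A$ be the component of the remainder that contains $u$.
  Then $A$ is anticomplete to $F$.
  Let $Z$ be the set of vertices of $D\setminus A$ with a neighbor in $A$.
  It is disjoint from $F$, and it is nonempty because $D\cup\{u\}$ is
  connected. Let $z\in Z$. Since $z\notin A$, it was deleted, and so it has
  a neighbor in $F$.

  A shortest path from $u$ to $z$ in $A\cup\{z\}$, followed by any path
  from $z$ into $F$, is a path from $u$ into $D$. Hence $z$ is a
  $(j-1)$-root of $F$.

  Now let $P$ be a path from $z$ into $D\setminus Z$. As $P-z$ avoids $Z$,
  it is either contained in $A$ or anticomplete to $A$. Prolong $P$ at $z$
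  by a neighbor of $z$ in $F$ in the first case, and by a neighbor of $z$
  in $A$ in the second. The new path is induced, so $P$ has length at
  most $d$. Hence $Z$ is shallow in $D$.
\end{proof}

In the language of roots, the Gy\'arf\'as argument reads as follows.

\begin{lemma}\label{lem:path}
  Let $0\le i\le j$ and $a,m\ge0$. Let $u$ be a $j$-root of a connected set
  $D$ such that $\chi(N(v)\cap D)\le a$ for all $v\in D\cup\{u\}$.
  If every connected subset of $D$ that has an $i$-root is $m$-colorable,
  then $\chi(D)\le(j-i)a+m$.
\end{lemma}
\begin{proof}
  We induct on $j$, the case $j=i$ being trivial. Let $j>i$.
  By Lemma~\ref{lem:sep}, each component of $D\setminus N(u)$ has a
  $(j-1)$-root that belongs to $D$. Therefore
  $\chi(D\setminus N(u))\le(j-1-i)a+m$, and $a$ further colors suffice for
  $N(u)\cap D$.
\end{proof}

\begin{corollary}\label{cor:shallow}
  If $Z$ is shallow in a connected set $X$ and $\chi(N(v)\cap X)\le a$ for
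  all $v\in X$, then $\chi(X)\le\chi(Z)+da$.
\end{corollary}
\begin{proof}
  Each component of $X\setminus Z$ has a $d$-root in $Z$.
  Apply Lemma~\ref{lem:path} with $i=m=0$.
\end{proof}

For example, if $X$ is connected, $|X|\ge2$, and $u\in X$, then
$N(u)\cap X$ is shallow in $X$: a path from this set into
$X\setminus N(u)$ is either a single edge ending at $u$ or can be prolonged
at its start by $u$. So $f(k)\le(d+1)f(k-1)$ for $k\ge2$, and we recover
the bound of~\cite{GHM},
\begin{equation}\label{eq:ghm}
  f(k)\le(d+1)^{k-1}\qquad(k\ge1).
\end{equation}

\section{The deletion lemma}\label{sec:del}
A set $Y$ is \emph{robust} if every set that is shallow in $Y$ contains a
four-vertex clique. The next lemma reduces the coloring of any set to the
coloring of its robust subsets. For $k\ge3$, let
\begin{equation}\label{eq:g}
  g_k=(d+1)^2\,(1+d+\dots+d^{\,k-3}).
\end{equation}

\begin{lemma}\label{lem:del}
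  Let $k\ge3$ and $m\ge0$, and let $D$ be a set with $\omega(D)\le k$.
  If every connected robust subset of $D$ is $m$-colorable, then
  $\chi(D)\le g_k+m$.
\end{lemma}
\begin{proof}
  Start with $D$. While the current set is not robust, delete from it a
  set that is shallow in it and has clique number at most three.
  Let $Z_1,\dots,Z_n$ be the deleted sets, in order, and let $Y$ be the
  robust, possibly empty, set that remains. A set that is shallow in a
  component of $Y$ is shallow in $Y$. So the components of $Y$ are robust,
  and $\chi(Y)\le m$.

  It now suffices to prove, by induction on $r\ge3$, that $\chi(X)\le g_r$
  for every $X\subseteq Z_1\cup\dots\cup Z_n$ with $\omega(X)\le r$.
  For $r=3$ this is \eqref{eq:ghm}. Let $r\ge4$. We may assume that $X$ is
  connected. Let $i$ be the least index with $Z_i\cap X\ne\varnothing$.
  All of $X$ was still present just before $Z_i$ was deleted, so
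  $Z_i\cap X$ is shallow in $X$. By \eqref{eq:ghm} it is
  $(d+1)^2$-colorable. For each $v\in X$, the set $N(v)\cap X$ has clique
  number at most $r-1$ and is therefore $g_{r-1}$-colorable.
  Corollary~\ref{cor:shallow} gives
  $\chi(X)\le(d+1)^2+dg_{r-1}=g_r$.
\end{proof}

\section{Proof of the recurrence}\label{sec:rec}
\begin{proof}[Proof of Theorem~\ref{thm:rec}]
  It is enough to color a connected $P_t$-free graph $G$ with
  $\omega(G)\le k$. Put $a=f(k-1)$, $b=f(k-4)$, and $g=g_k$.
  The neighborhood of any vertex is $a$-colorable, and any set that is
  complete to a four-vertex clique is $b$-colorable.

  \smallskip
  \emph{Step 1. If $v$ is a $2$-root of a connected robust set $H$, then
  $\chi(H\setminus N(v))\le b$.}

  Let $F$ be a component of $H\setminus N(v)$. By Lemma~\ref{lem:sep} and
  the robustness of $H$, some four-vertex clique consists of $1$-roots of
  $F$. This clique is complete to $F$, so $\chi(F)\le b$.

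  \smallskip
  \emph{Step 2. If $u$ is a $3$-root of a connected robust set $H$, then
  $\chi(H\setminus N(u))\le g+5b$.}

  Let $F$ be a connected robust subset of $H\setminus N(u)$.
  By Lemma~\ref{lem:sep} and the robustness of $H$, some four-vertex clique
  $K$ consists of $2$-roots of $F$. The vertices of $F$ adjacent to all of
  $K$ form a $b$-colorable set. Every other vertex of $F$ lies in one of
  the four sets $F\setminus N(v)$ with $v\in K$, and each of these is
  $b$-colorable by Step~1 applied to $F$. So $\chi(F)\le5b$, and
  Lemma~\ref{lem:del} gives the claim.

  \smallskip
  \emph{Step 3. If $u$ is a $3$-root of a connected set $D$, then
  $\chi(D)\le a+2g+5b$.}

  Let $H$ be a connected robust subset of $D$. Then $H$ has a $3$-root: we
  take $u$ if it has a neighbor in $H$, and otherwise Lemma~\ref{lem:sep}
  supplies one. So $\chi(H)\le a+g+5b$ by Step~2, and Lemma~\ref{lem:del}
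  gives the claim.

  \smallskip
  Finally, any vertex $u$ of $G$ is a $(d+1)$-root of each component of
  $G-u$. We use one color for $u$ and apply Lemma~\ref{lem:path} to these
  components, with $j=d+1$, $i=3$, and the bound of Step~3. This gives
  \[
    \chi(G)\le1+(d-2)a+(a+2g+5b)=(d-1)a+5b+(2g+1).
  \]
  Since $d\ge2$, \eqref{eq:g} shows that
  $g<\frac94d^2\cdot2d^{\,k-3}=\frac92d^{\,k-1}$.
  As $g$ is an integer, $2g+1\le9d^{\,k-1}$.
\end{proof}

\section{Solving the recurrence}\label{sec:solve}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We show that $f(k)\le24d^{\,k}$ for all $k\ge0$. For $k\le3$ this follows
  from $f(0)=0$ and \eqref{eq:ghm}. For $k\ge4$, Theorem~\ref{thm:rec},
  induction, and $d^3\ge8$ give
  \[
    f(k)\le\Bigl(24(d-1)+\frac{120}{d^3}+9\Bigr)d^{\,k-1}\le24\,d^{\,k}.
  \]

  The other two inequalities say that $24d\le\kappa_d\le3d^5$. We have
  \[
    \kappa_d-2d^5=d^2(2d^2-3d-1)+2d+4
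    +\frac6{d-1}+\frac6{(d-1)^2}+\frac4{(d-1)^3}.
  \]
  For $d\ge2$ the right-hand side is positive and at most
  $2d^4-3d^3-d^2+2d+20\le2d^4\le d^5$.
  Hence $24d<2d^5<\kappa_d\le3d^5$.
\end{proof}

\section*{Statement of AI use}
This note, including its proofs, was produced by Claude, an AI model made
by Anthropic.

\end{document}
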